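\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{predl}{Proposition}[section]
\newcommand{\Mat}{{\rm Mat}(N,\mathbb C)}
\newcommand{\Matm}{{\rm Mat}(M,\mathbb C)}
\newcommand{\mR}{\mathfrak R}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\e}{\mathbf e}
\newcommand{\Pf}{\noindent\underline{\emph{Proof:}}\ }

\begin{document}

\begin{center}
{\LARGE Cubic Yang-Baxter identities\\[3mm] from triangular $2\times2$ matrices}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Levin, Olshanetsky and Zotov showed that a skew-symmetric unitary solution of the
associative Yang-Baxter equation obeys cubic identities with two Planck constants.
We prove the main identity in one step: the hypotheses compute the product of two
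triangular $2\times2$ matrices $A$ and $A'$, and the identity is an entry of
$(AA')A=A(A'A)$. The same matrices give a converse. We also treat the symmetric
$R$-matrix in $\Mat^{\otimes2}\otimes\Matm^{\otimes2}$, where one use of Liouville's
theorem replaces the case analysis in the proof of unitarity.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\quad{\em The associative Yang-Baxter equation} \cite{Aguiar} with parameters \cite{Pol} is
\begin{equation}\label{aybe}
R^\hbar_{ab}R^\eta_{bc}=R^\eta_{ac}R^{\hbar-\eta}_{ab}+R^{\eta-\hbar}_{bc}R^\hbar_{ac}\,,
\qquad R^\hbar_{ab}=R^\hbar_{ab}(z_{ab})\,,\quad z_{ab}=z_a-z_b\,.
\end{equation}
Here $R^\hbar(z)$ is a meromorphic function of $\hbar$ and $z$ with values in
$\Mat^{\otimes2}$, and $\{a,b,c\}=\{1,2,3\}$. The subscripts give the positions of its
two tensor factors in $\Mat^{\otimes3}$. Since the components may be renumbered together
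with the points $z_a$, an identity written for one order of $1,2,3$ holds for all orders.

The basic solution is the elliptic Baxter-Belavin $R$-matrix \cite{Baxter,Belavin}.
It is also skew-symmetric and unitary:
\begin{gather}
R^\hbar_{ab}=-R^{-\hbar}_{ba}\,,\label{skew}\\
R^\hbar_{ab}R^\hbar_{ba}=f(\hbar)-g(z_{ab})\,,\qquad
f(\hbar)=N^2\wp(N\hbar)\,,\quad g(z)=N^2\wp(z)\,.\label{unit}
\end{gather}
Scalars stand for scalar operators, and $\wp(z)$ is the Weierstrass function or one of
its degenerations $1/\sinh^2z$, $1/z^2$. Given (\ref{skew}), equation (\ref{aybe}) with
$\hbar+\eta$ in place of $\hbar$ reads
\begin{equation}\label{corner}
R^\hbar_{cb}R^{\hbar+\eta}_{ac}+R^{\hbar+\eta}_{ab}R^\eta_{bc}=R^\eta_{ac}R^\hbar_{ab}\,.
\end{equation}

{\em Cubic identities.} Levin, Olshanetsky and Zotov \cite[Proposition 2.1]{LOZ} deduced
four cubic relations from (\ref{aybe})--(\ref{unit}). They include the quantum
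Yang-Baxter equation and its version with two Planck constants, and all come from
\begin{equation}\label{main}
R^\eta_{12}R^\hbar_{13}R^\eta_{23}-R^\hbar_{23}R^\eta_{13}R^\hbar_{12}
=\big(f(\eta)-f(\hbar)\big)R^{\hbar+\eta}_{13}\,.
\end{equation}
An earlier form of (\ref{main}) is due to Polishchuk \cite[Lemma 1.6]{Pol2}; see also
\cite{LOZ9}. Its prototype without parameters is the braid relation in the Fomin-Kirillov
algebra \cite{FK}.

The derivations known to us \cite{Pol2,LOZ,SZ,LOZs} all proceed by elimination. Two copies
of (\ref{aybe}) are multiplied by suitably chosen $R$-matrices, one from the left and one
from the right. Both cubic relations so obtained are reduced by skew-symmetry and
unitarity. They are then combined so as to remove an auxiliary monomial, such as
$R^\hbar_{23}R^{\hbar+\eta}_{12}R^\eta_{23}$.

\vskip2mm
{\em Purpose of the paper.}

\noindent{\bf 1. Proof without elimination.} The left side of (\ref{corner}) is the corner
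entry of a product of two triangular matrices, and the diagonal entries of that product
are given by (\ref{unit}). So the three hypotheses make up one multiplication rule, and
(\ref{main}) expresses its associativity. No intermediate cubic relations and no auxiliary
monomial are needed.

\noindent{\bf 2. Converse statement.} Sechin and Zotov noted that the converse of the
implication above was unknown \cite[footnote to (1.19)]{SZ}. The same two matrices show
that (\ref{main}) implies (\ref{aybe}) for a skew-symmetric unitary $R$-matrix. If $R$ has
the standard residues, then (\ref{main}) alone suffices. This part is not used elsewhere.

\noindent{\bf 3. Symmetric $R$-matrix.} In \cite[Section 4]{LOZ} the quadratic and cubic
relations are extended to an $R$-matrix in $\Mat^{\otimes2}\otimes\Matm^{\otimes2}$. The
longest step there is unitarity. A fourfold sum is split into four parts, and three of them
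are shown to vanish by the Fay identity, its degeneration involving the Eisenstein function
$E_1$, and character sums. We dispose of these three parts at once by Liouville's theorem.
The cubic relations then follow as in item 1.

The only facts taken from the literature are the classical ones listed in the Appendix, and
they are needed only for item 3. We do not revisit the separate computation of the structure
constants of quantum algebras in \cite[Section 3]{LOZ}.

\section{Yang-Baxter equations with two Planck constants}\label{sec2}

\begin{predl}[\cite{LOZ}]\label{p1}
Every solution of (\ref{aybe})--(\ref{unit}) satisfies (\ref{main}) and
\begin{gather}
R^\hbar_{12}R^\hbar_{13}R^\hbar_{23}=R^\hbar_{23}R^\hbar_{13}R^\hbar_{12}\,,\label{qybe}\\
R^\eta_{12}R^\hbar_{13}R^\eta_{23}+R^\hbar_{12}R^\eta_{13}R^\hbar_{23}
=R^\eta_{23}R^\hbar_{13}R^\eta_{12}+R^\hbar_{23}R^\eta_{13}R^\hbar_{12}\,,\label{two}\\
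R^\hbar_{12}R^\hbar_{23}R^\hbar_{31}+R^\hbar_{13}R^\hbar_{32}R^\hbar_{21}
=-N^3\wp'(N\hbar)\,\lim_{\epsilon\to0}\epsilon R^\epsilon_{23}\,.\label{cyc}
\end{gather}
In particular, the right side of (\ref{cyc}) is the scalar $-N^3\wp'(N\hbar)$ under the
usual normalization\footnote{This normalization is also used in the proof in \cite{LOZ}. It
cannot be omitted: $R\to-R$ preserves (\ref{aybe})--(\ref{unit}) but changes the sign of the
left side of (\ref{cyc}).} $R^\hbar=\hbar^{-1}\,1\otimes1+O(1)$.
\end{predl}

\Pf As in \cite{LOZ}, everything reduces to (\ref{main}). Its right side is antisymmetric in
$\hbar,\eta$, which gives (\ref{qybe}) and (\ref{two}). For (\ref{cyc}) put
$\eta=\epsilon-\hbar$ with $\hbar$ generic. Then
$f(\eta)-f(\hbar)=-\epsilon N^3\wp'(N\hbar)+O(\epsilon^2)$, while by (\ref{skew}) the left
side of (\ref{main}) tends to
$R^\hbar_{21}R^\hbar_{13}R^\hbar_{32}+R^\hbar_{23}R^\hbar_{31}R^\hbar_{12}$. So the limit
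exists, and we obtain (\ref{cyc}) with $1\leftrightarrow2$.

To prove (\ref{main}), take the following matrix and its image under $2\leftrightarrow3$:
\begin{equation}\label{A}
A=\begin{pmatrix}R^\hbar_{23}&R^{\hbar+\eta}_{13}\\[1mm]0&R^\eta_{23}\end{pmatrix},\qquad
A'=\begin{pmatrix}R^\hbar_{32}&R^{\hbar+\eta}_{12}\\[1mm]0&R^\eta_{32}\end{pmatrix}.
\end{equation}
With $u_\hbar=f(\hbar)-g(z_{23})$, relations (\ref{unit}) and (\ref{corner}) say that
\begin{equation}\label{AA}
AA'=\begin{pmatrix}u_\hbar&R^\eta_{12}R^\hbar_{13}\\[1mm]0&u_\eta\end{pmatrix},\qquad
A'A=\begin{pmatrix}u_\hbar&R^\eta_{13}R^\hbar_{12}\\[1mm]0&u_\eta\end{pmatrix}.
\end{equation}
The upper right entry of $(AA')A=A(A'A)$ is
$$
u_\hbar R^{\hbar+\eta}_{13}+R^\eta_{12}R^\hbar_{13}R^\eta_{23}
=R^\hbar_{23}R^\eta_{13}R^\hbar_{12}+u_\eta R^{\hbar+\eta}_{13}\,,
$$
and this is (\ref{main}). $\blacksquare$

{\bf Remark.} Storing a Leibniz-type rule in the corner of a triangular matrix is a standard
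device from the theory of derivations and module extensions. We have not seen it applied to
(\ref{main}). The earlier proofs are short too, and the one in \cite{LOZ} rests on the same
two copies of (\ref{aybe}): its auxiliary monomial reappears if $AA'A$ is expanded without
using (\ref{AA}). The saving is that associativity replaces the choice of multipliers, the two
intermediate cubic relations and the elimination.

\noindent{\bf Converse statement.} The matrices (\ref{A}) also work in the opposite direction.

\begin{predl}\label{p2}
Let $R$ satisfy (\ref{main}).

\noindent 1. If (\ref{unit}) holds with some even function $g$, then (\ref{corner}) holds.
Hence (\ref{aybe}) and (\ref{main}) are equivalent for skew-symmetric unitary $R$-matrices.

\noindent 2. If $R^\hbar(z)$ has simple poles at $\hbar=0$ and $z=0$ with residues
$1\otimes1$ and $NP_{12}$, where $P_{12}$ is the permutation operator, then (\ref{aybe}) and
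(\ref{skew}) hold, and (\ref{unit}) holds with some even function $g$.
\end{predl}

\Pf 1. Formulas (\ref{AA}) now hold up to extra summands $D$ and $D'$ in the corners, and we
must show that $D=0$. In view of (\ref{main}), the corner of $(AA')A=A(A'A)$ gives
$DR^\eta_{23}=R^\hbar_{23}D'$. By symmetry $D'R^\eta_{32}=R^\hbar_{32}D$. Therefore
$$
u_\eta D=DR^\eta_{23}R^\eta_{32}=R^\hbar_{23}R^\hbar_{32}D=u_\hbar D\,,
$$
and $D=0$ because $f$ is not constant.

2. Put $G^\hbar_{12}(z)=f(\hbar)-R^\hbar_{12}(z)R^\hbar_{21}(-z)$. Take the residue of
(\ref{main}) at $z_1=z_3$ and move $P_{13}$ to the right. With $z=z_{32}$ the result is
$$
G^\eta_{12}(z)=G^\hbar_{23}(-z)\,.
$$
The right side acts trivially in component 1, and the left side acts trivially in component 3.
So $G$ is trivial in both of its tensor factors, i.e.\ it is a scalar. The same equality shows
that this scalar is even in $z$ and independent of the Planck constant. We have proved
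(\ref{unit}), and part 1 gives (\ref{corner}). The residue of (\ref{corner}) at $\eta=-\hbar$
is (\ref{skew}), and (\ref{aybe}) follows. $\blacksquare$

\section{Symmetric $R$-matrix in $\Mat^{\otimes2}\otimes\Matm^{\otimes2}$}

As in \cite{LOZ}, let $N$ and $M$ be coprime. Write $\e(x)=\exp(2\pi\imath x)$. For
$\al\in\mathbb Z_N^2$ and $\mu\in\mathbb Z_M^2$ put $\om_\al=(\al_1+\al_2\tau)/N$,
$\ti\om_\mu=(\mu_1+\mu_2\tau)/M$ and
\begin{equation}\label{Phi}
\Phi_{\al,\mu}(z,\hbar)=\e\Big((z+N\ti\om_\mu)\frac{\al_2}{N}+\hbar\,\frac{N\mu_2}{M}\Big)\,
\phi(z+N\ti\om_\mu,\hbar+\om_\al)\,,
\end{equation}
where $\phi$ is the Kronecker function. By (\ref{qp}) this depends only on $\al$ mod $N$ and
$\mu$ mod $M$. The symmetric $R$-matrix of \cite{LOZ} is
\begin{equation}\label{sym}
\mR^{ij}_{ab}(z,\hbar)=\sum_{\al,\mu}\Phi_{\al,\mu}(z,\hbar)\;t^\al_{ab}\,\ti t^{\,\mu}_{ij}\,.
\end{equation}
The tensors $t^\al$ are defined in (\ref{t}), and a tilde marks the same objects in size $M$.
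Thus the lower indices of $\mR$ number the factors $\Mat$ and the upper ones number the factors
$\Matm$.\footnote{The notation in \cite{LOZ} is $\mR_{ab,\ti\imath\ti\jmath}$.} Omitted
arguments are $(z_{ab},\hbar_{ij})$, where $\hbar_{ij}=\hbar_i-\hbar_j$. For $M=1$ formula
(\ref{sym}) defines the Baxter-Belavin $R$-matrix. By (\ref{t}) and coprimality,
\begin{equation}\label{res}
\mathop{\rm Res}_{z=0}\mR^{12}_{12}(z,\hbar)=NP_{12}\,,\qquad
\mathop{\rm Res}_{\hbar=0}\mR^{12}_{12}(z,\hbar)=M\ti P_{12}\,.
\end{equation}

\noindent{\bf Quadratic relations.} The first two relations below are checked term by term, as
in \cite{LOZ}. For the third we compare poles and quasi-periods, which is a classical method for
elliptic $R$-matrices (cf.\ \cite{RT}).

\begin{predl}[\cite{LOZ}]\label{p3}
The $R$-matrix (\ref{sym}) satisfies
\begin{gather}
\mR^{12}_{12}=-\mR^{21}_{21}\,,\label{sskew}\\
\mR^{12}_{12}\,\mR^{32}_{23}=\mR^{32}_{13}\,\mR^{13}_{12}+\mR^{31}_{23}\,\mR^{12}_{13}\,,\label{saybe}\\
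\mR^{12}_{12}\,\mR^{12}_{21}=-\mR^{12}_{12}\,\mR^{21}_{12}
=N^2M^2\big(\wp(N\hbar_{12})-\wp(Mz_{12})\big)\,.\label{sunit}
\end{gather}
\end{predl}

\Pf Skew-symmetry follows from $\Phi_{-\al,-\mu}(-z,-\hbar)=-\Phi_{\al,\mu}(z,\hbar)$ and
$t^\al_{21}=t^{-\al}_{12}$.

The exponent in (\ref{Phi}) is additive in the pair $(z,\mu)$ and in the pair $(\hbar,\al)$.
Hence (\ref{fay}) gives
\begin{multline*}
\Phi_{\al,\mu}(z_{12},\hbar_{12})\,\Phi_{\be,\nu}(z_{23},\hbar_{32})\\
=\Phi_{\be,\mu+\nu}(z_{13},\hbar_{32})\,\Phi_{\al-\be,\mu}(z_{12},\hbar_{13})
+\Phi_{\be-\al,\nu}(z_{23},\hbar_{31})\,\Phi_{\al,\mu+\nu}(z_{13},\hbar_{12})\,.
\end{multline*}
Multiply this by $t^\al_{12}t^\be_{23}\,\ti t^{\,\mu}_{12}\ti t^{\,\nu}_{32}$ and sum over all
indices. By (\ref{ttt}) the result is (\ref{saybe}).

For unitarity fix a generic $\hbar$ and consider
$$
U(z)=\mR^{12}_{12}(z,\hbar)\,\mR^{12}_{21}(-z,\hbar)
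=-\mR^{12}_{12}(z,\hbar)\,\mR^{21}_{12}(z,-\hbar)
=\sum_{\al,\mu}U_{\al,\mu}(z)\;t^\al_{12}\,\ti t^{\,\mu}_{12}\,.
$$
The first product equals $F(z)F(-z)$, where $F(z)=\mR^{12}_{12}(z,\hbar)P_{12}=N/z+F_0+O(z)$ by
(\ref{res}). Hence $U(z)=-N^2/z^2+O(1)$, so every coefficient other than $U_{0,0}$ is regular
at $z=0$.

Directly from (\ref{Phi}) and (\ref{qp}) we have
\begin{gather*}
\Phi_{\al,\mu}(z+1,\hbar)=\e(\al_2/N)\,\Phi_{\al,\mu}(z,\hbar)\,,\qquad
\Phi_{\al,\mu}(z+\tau,\hbar)=\e(-\hbar-\al_1/N)\,\Phi_{\al,\mu}(z,\hbar)\,,\\
\Phi_{\al,\mu}(z+N\ti\om_\nu,\hbar)=\e(-\hbar N\nu_2/M)\,\Phi_{\al,\mu+\nu}(z,\hbar)\,.
\end{gather*}
By (\ref{conj}) these three shifts take $\mR=\mR^{ij}_{12}(z,\hbar)$ to
$$
Q_1^{-1}\mR\,Q_1\,,\qquad \e(-\hbar)\,\Lambda_1^{-1}\mR\,\Lambda_1\,,\qquad
\e(-\hbar N\nu_2/M)\,(\ti T_\nu)_i^{-1}\,\mR\,(\ti T_\nu)_j\,.
$$
In the second product for $U$ the exponentials and the inner matrices cancel. So the shifts by
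$1$, $\tau$, $N/M$, $N\tau/M$ conjugate $U$ by $Q_1$, $\Lambda_1$, $\ti Q_1$, $\ti\Lambda_1$.
That is, they multiply $U_{\al,\mu}$ by
$$
\e(\al_2/N)\,,\quad \e(-\al_1/N)\,,\quad \e(\mu_2/M)\,,\quad \e(-\mu_1/M)\,.
$$
These shifts generate the lattice $(\mathbb Z+\tau\mathbb Z)/M$, which contains all poles of $U$.
For $(\al,\mu)\neq(0,0)$ the function $U_{\al,\mu}$ is therefore entire and bounded, hence
constant. One of its multipliers differs from 1, so it vanishes. Finally, by (\ref{wp}),
\begin{align*}
U_{0,0}(z)&=\sum_{\al,\mu}\Phi_{\al,\mu}(z,\hbar)\,\Phi_{\al,-\mu}(-z,\hbar)\\
&=\sum_{\al,\mu}\big(\wp(\hbar+\om_\al)-\wp(z+N\ti\om_\mu)\big)
=N^2M^2\big(\wp(N\hbar)-\wp(Mz)\big)\,,
\end{align*}
where we used that $\mu\mapsto N\mu$ permutes $\mathbb Z_M^2$. $\blacksquare$

\noindent{\bf Cubic relations.} These require no further computation.

\begin{predl}[\cite{LOZ}]\label{p4}
Relations (\ref{sskew})--(\ref{sunit}) imply
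\begin{align}
\mR^{32}_{12}\,\mR^{13}_{13}\,\mR^{32}_{23}-\mR^{13}_{23}\,\mR^{32}_{13}\,\mR^{13}_{12}
&=N^2M^2\big(\wp(N\hbar_{32})-\wp(N\hbar_{13})\big)\,\mR^{12}_{13}\,,\label{c1}\\
\mR^{12}_{32}\,\mR^{13}_{13}\,\mR^{23}_{32}-\mR^{23}_{13}\,\mR^{13}_{32}\,\mR^{12}_{13}
&=N^2M^2\big(\wp(Mz_{32})-\wp(Mz_{13})\big)\,\mR^{13}_{12}\,.\label{c2}
\end{align}
\end{predl}

\Pf Upper and lower indices may be renumbered independently. Replace
$R^\hbar$, $R^\eta$, $R^{\hbar+\eta}$ in (\ref{A}) by $\mR^{13}$, $\mR^{32}$, $\mR^{12}$. Then
(\ref{sskew})--(\ref{sunit}) give (\ref{AA}) with the same replacement, the diagonal entries being
$N^2M^2(\wp(N\hbar_{ij})-\wp(Mz_{23}))$ for $ij=13,\,32$. The corner of $(AA')A=A(A'A)$ is
(\ref{c1}).

Now interchange upper and lower indices. This preserves (\ref{sskew}), and by (\ref{sskew}) it
multiplies both sides of (\ref{saybe}) by $-1$. It also preserves (\ref{sunit}) if $N\hbar_k$ and
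$Mz_k$ are interchanged as well. So the same argument proves the image of (\ref{c1}), which is
(\ref{c2}). $\blacksquare$

The other cubic relations of \cite[Section 4]{LOZ} are obtained as in Proposition \ref{p1}.
Regard the left side of (\ref{c1}) as a function $C(x,y)$ of $(x,y)=(\hbar_{13},\hbar_{32})$, or
that of (\ref{c2}) as a function $C(x,y)$ of $(x,y)=(z_{13},z_{32})$. In both cases the right side
is antisymmetric in $x,y$. This gives the analogues $C(x,x)=0$ of (\ref{qybe}) and
$C(x,y)+C(y,x)=0$ of (\ref{two}). Letting $\hbar_{12}\to0$ in (\ref{c1}) and using (\ref{res}),
we get for $\hbar_{13}=\hbar_{23}=\hbar$ the analogue of (\ref{cyc}):
\begin{equation}\label{c3}
\mR^{23}_{21}\,\mR^{13}_{13}\,\mR^{23}_{32}+\mR^{13}_{23}\,\mR^{23}_{31}\,\mR^{13}_{12}
=-N^3M^3\wp'(N\hbar)\,\ti P_{12}\,.
\end{equation}

{\bf Remark.} Two of these formulas are misprinted in the arXiv text of \cite{LOZ}. The right side
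of (\ref{c3}) appears there with $M^2\ti P_{13}$ in place of $M^3\ti P_{12}$. As a check, both sides
of (\ref{c3}) behave as $2M^3\hbar^{-3}\ti P_{12}$ when $\hbar\to0$. In the four-term relation coming
from (\ref{c2}), the middle factor of the second product should be $\mR^{13}_{13}(z_{32},\hbar_{13})$.

\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Elliptic functions}

Let ${\rm Im}\,\tau>0$, and let $\vartheta$ and $\wp$ be the odd theta function and the Weierstrass
function of the lattice $\mathbb Z+\tau\mathbb Z$. The Kronecker function
$$
\phi(z,u)=\frac{\vartheta'(0)\,\vartheta(z+u)}{\vartheta(z)\,\vartheta(u)}=\phi(u,z)=-\phi(-z,-u)
$$
has, as a function of $z$, only simple poles at the lattice points, with residue 1 at $z=0$. We use
the following classical scalar identities (see \cite{Fay,Weil}):
\begin{gather}
\phi(z+1,u)=\phi(z,u)\,,\qquad \phi(z+\tau,u)=\e(-u)\,\phi(z,u)\,,\label{qp}\\
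\phi(z,u)\,\phi(w,v)=\phi(z+w,v)\,\phi(z,u-v)+\phi(w,v-u)\,\phi(z+w,u)\,,\label{fay}\\
\phi(z,u)\,\phi(-z,u)=\wp(u)-\wp(z)\,,\qquad
\sum_{\al\in\mathbb Z_N^2}\wp(z+\om_\al)=N^2\wp(Nz)\,.\label{wp}
\end{gather}

\subsection{Finite Heisenberg group}

Let $Q_{kl}=\e(k/N)\,\delta_{kl}$ and $\Lambda_{kl}=\delta_{k+1,l}$, with indices taken mod $N$, so
that $\Lambda Q=\e(1/N)\,Q\Lambda$. The matrices $T_\al=Q^{\al_1}\Lambda^{\al_2}$ and $T_\al^{-1}/N$
form dual bases of $\Mat$ for the trace form. Hence\footnote{In \cite{LOZ} the matrices $T_\al$
carry phases chosen so that $T_{-\al}=T_\al^{-1}$. These phases cancel in $t^\al$.}
\begin{equation}\label{t}
\sum_{\al\in\mathbb Z_N^2}t^\al_{12}=NP_{12}\,,\qquad\hbox{where}\quad t^\al=T_\al\otimes T_\al^{-1}\,.
\end{equation}
Since $T_\al T_\be$ is proportional to $T_{\al+\be}$, the product $t^\al t^\be$ is proportional to
$t^{\al+\be}$, and $t^\al_{21}=t^{-\al}_{12}=(t^\al_{12})^{-1}$. Moreover,
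\begin{equation}\label{conj}
Q^{-1}T_\al Q=\e(\al_2/N)\,T_\al\,,\quad
\Lambda^{-1}T_\al\Lambda=\e(-\al_1/N)\,T_\al\,,\quad
(T_\be)_1^{-1}\,t^\al_{12}\,(T_\be)_2=t^{\al-\be}_{12}\,,
\end{equation}
and
\begin{equation}\label{ttt}
t^\al_{12}t^\be_{23}=t^\be_{13}t^{\al-\be}_{12}=t^{\be-\al}_{23}t^\al_{13}\,,\qquad
\ti t^{\,\mu}_{12}\ti t^{\,\nu}_{32}=\ti t^{\,\mu+\nu}_{32}\ti t^{\,\mu}_{13}
=\ti t^{\,\nu}_{31}\ti t^{\,\mu+\nu}_{12}\,.
\end{equation}
Indeed, each of the first three products in (\ref{ttt}) equals
$T_\al\otimes T_\al^{-1}T_\be\otimes T_\be^{-1}$. The last three are the same products in size $M$,
with $(\al,\be)=(\mu,-\nu)$.

\end{document}
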